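\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cb}{\mathrm{C}_2}
\newcommand{\Cc}{\mathrm{C}_3}

\title{Lipschitz transport maps by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conforti and Eichinger that the Kim--Milman map from an asymptotically log-concave measure to a log-Lipschitz perturbation is bi-Lipschitz, with a dimension-free constant. Stochastic control and couplings are replaced by one elementary maximum principle, and the Hessian estimate follows by comparison with a parabola. Our constants are never larger than the original ones. They are exponential, rather than doubly exponential, in the square of the Lipschitz constant of the perturbation.
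\end{abstract}

\section{Introduction}

This note is about the regularity of the transport map that Kim and Milman \cite{KM} built from the Langevin dynamics. A Lipschitz map pushing $\mu$ forward to $\nu$ carries functional inequalities from $\mu$ to $\nu$, so one wants bounds on its Lipschitz constant that do not depend on the dimension. The model result is Caffarelli's contraction theorem \cite{Caf} for the optimal transport map, recently extended to Lipschitz perturbations by Gw\'o\'zd\'z \cite{Gw}.

For the Kim--Milman map, the problem reduces to Hessian estimates along a semigroup; see for instance \cite{MS,BP} for a Gaussian source. Fathi, Mikulincer and Shenfeld \cite{FMS} used Bismut's formula to treat $\mu\propto e^{-U}$ and $\nu\propto e^{-U-W}$ with $W$ Lipschitz, $U$ uniformly convex and $\nabla^3U$ bounded. L\'opez-Rivera \cite{LR} gave an approach by $\Gamma$-calculus. Conforti and Eichinger \cite[Theorem 2.3]{CE} showed that asymptotic convexity of $U$ is enough, and that the bound on $\nabla^3U$ can be traded for a bound on $\nabla^2U$. Their proof represents $-\log P_te^{-W}$ as the value of a control problem. It bounds the gradient by a controlled reflection coupling. It then bounds the Hessian by combining the Pontryagin system with Wasserstein and total variation estimates for a second coupling. Reflection coupling also underlies the later works \cite{CCE}, on weak log-concavity along heat flows, and \cite{CP}, on a different transport map.

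We prove the theorem of \cite{CE}, with all three of its explicit bounds, directly from the equation satisfied by $V_t=-\log P_te^{-W}$. The simplification rests on one observation. Once $\nabla V_t$ is known to be bounded, a Lipschitz estimate for it only concerns pairs of points that are very close. At that scale the Laplacian dominates every other term, and a parabola is a barrier. Hence the Hessian estimate needs no information on the long-time behaviour of a controlled dynamics, which is the source of the double exponential in \cite{CE}. The same parabola handles both regularity assumptions on $U$.

The tool we use is classical. Doubling the variables to bound a modulus of continuity goes back to Kruzhkov \cite{Kr} and Ishii and Lions \cite{IL}; see also \cite{AC}, and \cite{KNV} for nonlinear transport terms. Porretta and Priola \cite{PP} developed it for unbounded coefficients as the analytic counterpart of reflection coupling, and Porretta \cite{Po} used it to obtain decay rates. The barrier in our gradient estimate is Eberle's function \cite{Eb}. The gradient estimate itself is that of \cite{CE} (see also \cite{Co}), as is the plan of estimating $|\nabla V_t(x)-\nabla V_t(y)|$ afterwards. Our contribution is the short-range comparison for $\nabla V_t$ and the bounds it yields. Beyond standard facts on ODEs and linear diffusions, everything needed for the estimates is proved below.

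Section~\ref{sec:map} recalls the map and states the result. Section~\ref{sec:mp} contains the maximum principle, and Section~\ref{sec:hess} applies it twice. The appendix checks that our constants are at most those of \cite{CE}.

\section{The Langevin transport map and its Hamilton--Jacobi equation}\label{sec:map}

\subsection{Construction of the map and main result}

Let $\mu\propto e^{-U}\dd x$ and $\nu\propto e^{-U-W}\dd x$ be probability measures on $\R^d$. Write $P_tf(x)=\E f(X^x_t)$ for the semigroup of
\[
\mathrm{d}X^x_t=-\nabla U(X^x_t)\dd t+\sqrt2\dd B_t,\qquad X_0^x=x,
\]
and $\cL=\Delta-\nabla U\cdot\nabla$ for its generator. Put
\[
V_t=-\log P_te^{-W},\qquad \frac{\mathrm d}{\mathrm dt}S_t=\nabla V_t(S_t),\quad S_0=\mathrm{Id},\qquad T_t=S_t^{-1}.
\]
The measures $\mu_t\propto e^{-V_t}\mu$ go from $\nu$ to $\mu$ and solve the continuity equation with velocity $\nabla V_t$. Thus $S=\lim_{t\to\infty}S_t$ sends $\nu$ to $\mu$, and $T=\lim_{t\to\infty}T_t$ sends $\mu$ to $\nu$ \cite{KM,MS,FMS}. The map $T$ is the \emph{Langevin transport map}. Its Lipschitz constant is controlled by the following standard lemma.

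\begin{lemma}\label{lem:flow}
Suppose that $\int_0^\infty\|\nabla V_t\|_\infty\dd t<\infty$, and that $\nabla V_t$ is $h_t$-Lipschitz for $t>0$, with $\int_0^\infty h_t\dd t\le\Lambda<\infty$. Then $S$ and $T$ exist, are inverse to each other, and are $e^\Lambda$-Lipschitz.
\end{lemma}

\begin{proof}
The ODE is uniquely solvable forward and backward in time. By Gr\"onwall's lemma, $S_t$ and $T_t$ are $e^\Lambda$-Lipschitz. For $s<t$ we have $\|S_t-S_s\|_\infty\le\int_s^\infty\|\nabla V_u\|_\infty\dd u$, and
$|T_ty-T_sy|\le e^\Lambda|S_s(T_ty)-S_t(T_ty)|$. So both families converge uniformly, and the claims pass to the limit.
\end{proof}

The convexity profile of $U$ is
\[
\kappa_U(r)=\inf\big\{r^{-2}\ip{\nabla U(x)-\nabla U(y)}{x-y}:\ |x-y|=r\big\},\qquad r>0.
\]
Let $\mathsf K$ be the set of continuous $\kappa:(0,\infty)\to\R$ with $\int_0^1r\kappa(r)^-\dd r<\infty$ and $\liminf_{r\to\infty}\kappa(r)>0$. Here $z^\pm=\max\{\pm z,0\}$. Matrices carry the operator norm, and we set $\alpha=\inf_{x,\,|u|=1}\ip{u}{\nabla^2U(x)u}$. The assumptions are those of \cite{CE}, except that $W$ need not be $C^1$.

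\begin{description}
\item[A1.] $U\in C^2(\R^d)$, $\kappa_U\in\mathsf K$, and $W$ is $L$-Lipschitz.
\item[A2.] $\|\nabla^2U(x)\|\le\Cb$ for all $x$.
\item[A2$'$.] $\alpha>-\infty$, and $\nabla^2U$ is $\Cc$-Lipschitz.
\end{description}

Eberle's constants for $\kappa\in\mathsf K$ are defined by
\begin{equation}\label{eq:eberle}
\begin{gathered}
R_0=\inf\{R\ge0:\kappa(r)\ge0\ \ \forall r>R\},\qquad
R_1=\inf\{R\ge R_0:\kappa(r)R(R-R_0)\ge8\ \ \forall r>R\},\\
\phi(r)=\exp\Big(-\frac14\int_0^rs\kappa(s)^-\dd s\Big),\qquad \Phi(r)=\int_0^r\phi,\qquad
\frac1{\lambda_\kappa}=\frac12\int_0^{R_1}\frac{\Phi}{\phi},\qquad C_\kappa=\frac{\phi(R_0)}2 .
\end{gathered}
\end{equation}
Note that $R_0<R_1<\infty$ and that $\phi=2C_\kappa$ on $[R_0,\infty)$. By continuity,
\begin{equation}\label{eq:R1}
\kappa(r)R_1(R_1-R_0)\ge8\qquad\text{for all }r\ge R_1.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\bf A1}, and put $\lambda=\lambda_{\kappa_U}$, $C=C_{\kappa_U}$ and $\ell=L/C$.
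\begin{enumerate}[label=(\roman*)]
\item Under {\bf A2}, the maps $T$ and $S$ are $e^{\Lambda_1}$-Lipschitz, where
\[
\Lambda_1=\frac\ell\lambda\Big(2\ell+4\sqrt{\lambda+\Cb}\Big).
\]
\item Under {\bf A2$'$}, they are $e^{\Lambda_2}$-Lipschitz, and if $\alpha>0$ also $e^{\Lambda_3}$-Lipschitz, where
\[
\Lambda_2=\frac\ell\lambda\Big(2\ell+3\sqrt{\lambda+\alpha^-}+(4\Cc)^{1/3}\Big),\qquad
\Lambda_3=\frac L\alpha\Big(2L+\sqrt{\pi\alpha/2}+(4\Cc)^{1/3}\Big).
\]
\end{enumerate}
Moreover, let $\bar\kappa(r)=\kappa_U(r)-4\ell/r$, $\bar\lambda=\lambda_{\bar\kappa}$ and $\bar C=C_{\bar\kappa}$. In the respective cases, $\Lambda_i$ is at most the exponent $E_i$ of \cite[Theorem 2.3]{CE}, namely
\begin{align*}
E_1&=\frac{2L}{\sqrt{\pi\bar\lambda}\,\bar C}\bigg(\frac{3e^{\lambda/(2\bar\lambda)}\Cb}{2\lambda C}+\sqrt2\bigg),\\
E_2&=\frac L{\bar C}\bigg(\frac{\Cc}{\lambda\bar\lambda C}+\frac{3|\alpha|e^{\lambda/(2\bar\lambda)}}{2\sqrt{\pi\bar\lambda}\,\lambda C}+\frac{2\sqrt2}{\sqrt{\pi\bar\lambda}}\bigg),\\
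E_3&=\frac L{\bar C}\bigg(\frac{\Cc}{2\bar\lambda\alpha}+\frac{\sqrt2}{\sqrt{\pi\bar\lambda}}+\frac{\sqrt{2\bar\lambda}}{\sqrt{\pi e}\,(\alpha+\bar\lambda)}\bigg).
\end{align*}
\end{theorem}

\begin{remark}
For fixed $U$, each $\Lambda_i$ is a quadratic polynomial in $L$, whereas $E_i$ contains the factor $1/\bar C$, which is exponential in $L^2$ for a Gaussian source. Quadratic growth is optimal: for the standard Gaussian on $\R$ and $W=-L|x|$, every transport map has Lipschitz constant at least $e^{L^2/2}$ (an example of Neeman, see \cite{FMS}). Since $3(4\Cc)^{1/3}\le4\Cc/\alpha+2\sqrt\alpha$, we also have
\[
\Lambda_3\le2\Big(\frac L{\sqrt\alpha}+\frac{L^2}\alpha+\frac{L\Cc}{\alpha^2}\Big),
\]
which recovers \cite[Theorem 1]{FMS}.
\end{remark}

\subsection{The equation, and reduction to smooth data}

The estimates use $U$ and $W$ only through the inequalities
\begin{equation}\label{eq:H}
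\kappa_U\ge\kappa,\qquad \nabla^2U\succeq\alpha\,\mathrm{Id},\qquad
\|\nabla^2U(x)-\nabla^2U(y)\|\le M(|x-y|),\qquad \mathrm{Lip}(W)\le L.
\end{equation}
Here $\kappa\in\mathsf K$, $\alpha\in\R$, $L\ge0$ and a non-decreasing function $M$ are fixed. In Theorem~\ref{thm:main} we take $\kappa=\kappa_U$, with $M=2\Cb$ under {\bf A2} and $M(r)=\Cc r$ under {\bf A2$'$}.

Let $\chi(x)=\sqrt{1+|x|^2}$. We have $\Delta\chi\le d$, and $\ip{\nabla U(x)}{x}\ge\kappa(|x|)|x|^2-|\nabla U(0)||x|\ge0$ outside a ball. Hence, for some finite $K$,
\begin{equation}\label{eq:chi}
|\nabla\chi|\le1,\qquad \cL\chi\le K.
\end{equation}
In particular the diffusion does not explode. Also $\E e^{L|X_t^x|}<\infty$, because $\cL e^{L\chi}\le(LK+L^2)e^{L\chi}$. So $V_t$ is finite.

Call the data \emph{regular} if $U$ is smooth and $W$ is bounded. In that case $P_te^{-W}$ is continuous on $[0,\infty)\times\R^d$ and lies between two positive constants. For $t>0$ it is a smooth solution of Kolmogorov's equation $\partial_tu=\cL u$. Therefore $V$ is bounded and continuous, and for $t>0$
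\begin{equation}\label{eq:HJ}
(\partial_t-\cL)V=-|\nabla V|^2,\qquad
(\partial_t-\cL)\nabla V=-\nabla^2U\,\nabla V-2\nabla^2V\,\nabla V.
\end{equation}

\begin{lemma}\label{lem:approx}
Fix $t>0$ and $h\ge0$. If $V_t$ is $h$-Lipschitz for all regular data satisfying \eqref{eq:H}, then it is so for all $U\in C^2$ and $W$ satisfying \eqref{eq:H}. The same holds for the property that $V_t$ has an $h$-Lipschitz gradient.
\end{lemma}

\begin{proof}
The second property is equivalent to the convexity of both $\frac h2|x|^2\pm V_t$. So both properties are stable under pointwise limits. Let $U_n$ be mollifications of $U$ by compactly supported probability densities, and let $W_m=\max\{-m,\min\{W,m\}\}$. These data are regular and satisfy \eqref{eq:H}. The field $\nabla U$ is locally Lipschitz and $\nabla U_n\to\nabla U$ locally uniformly. By Gr\"onwall's lemma, the diffusions driven by the same Brownian motion satisfy $X^{n,x}_t\to X^x_t$ almost surely. Dominated convergence gives $\lim_m\lim_n\E e^{-W_m(X_t^{n,x})}=P_te^{-W}(x)$.
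\end{proof}

\section{A two-point maximum principle}\label{sec:mp}

In this section $U$ is smooth and satisfies \eqref{eq:H}. A \emph{barrier} is a lower semicontinuous function $\omega:[0,\infty)^2\to[0,\infty)$, written $\omega_t(r)$, that is non-decreasing in $r$ and $C^1$ on $(0,\infty)^2$, and such that $\omega'=\partial_r\omega$ has a right derivative $\omega''$ in $r$ there. The next lemma describes what happens if a barrier stops being a modulus of continuity.

\begin{lemma}\label{lem:mp}
Let $v:[0,\infty)\times\R^d\to\R^m$ be bounded, continuous, and smooth for $t>0$, and put $F=(\partial_t-\cL)v$. Let $\omega$ be a barrier. Suppose that the property
\[
|v_t(x)-v_t(y)|\le\omega_t(|x-y|)\qquad\text{for all }x,y
\]
holds at $t=0$ and fails at some later time. Then there is $\delta>0$ such that, for every small $\eps>0$, one can find $t>0$ and $x,y$ with $r=|x-y|>0$ for which
\begin{gather}
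D:=|v_t(x)-v_t(y)|>\omega,\label{eq:a}\\
\big|\,|\nabla w|-\omega'\big|\le\eps\quad\text{at }(t,x)\text{ and at }(t,y),\label{eq:b}\\
\delta+\partial_t\omega-4\omega''+r\kappa_U(r)\omega'\le\ip{\xi}{F_t(x)-F_t(y)}.\label{eq:c}
\end{gather}
Here $\xi=(v_t(x)-v_t(y))/D$, $w=\ip\xi v$, and $\omega$ and its derivatives are evaluated at $(t,r)$.
\end{lemma}

\begin{proof}
Say the property fails at time $\tau$. For a small $\delta>0$ and all small $\eps>0$, the function
\[
\Psi(t,x,y)=|v_t(x)-v_t(y)|-\omega_t(|x-y|)-2\delta t-\eps\chi(x)-\eps\chi(y)
\]
takes a positive value on $[0,\tau]\times\R^{2d}$. It is upper semicontinuous and tends to $-\infty$ at infinity, so it has a positive maximum at some $(t,x,y)$. This gives \eqref{eq:a}, which forces $t>0$ and $x\ne y$.

Freeze $\xi$ and replace the first term of $\Psi$ by $w_t(x)-w_t(y)$. This does not increase $\Psi$ anywhere and keeps its value at $(t,x,y)$, so that point is still a maximum. Put $p=w_t-\eps\chi$, $q=w_t+\eps\chi$ and $e=(x-y)/r$. The first order conditions are
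\[
\partial_tw_t(x)-\partial_tw_t(y)\ge\partial_t\omega+2\delta,\qquad \nabla p(x)=\nabla q(y)=\omega'e.
\]
The second of these gives \eqref{eq:b}, since $\omega'\ge0$ and $|\nabla\chi|\le1$.

Moving $(x,y)$ to $(x+se,y-se)$, with $s\downarrow0$, changes $r$ to $r+2s$. Hence $\partial_e^2p(x)-\partial_e^2q(y)\le4\omega''$. Moving it to $(x+sn,y+sn)$ leaves $r$ unchanged. Hence $\partial_n^2p(x)-\partial_n^2q(y)\le0$ for every $n\perp e$. Summing over an orthonormal basis that contains $e$, we get
\[
\cL p(x)-\cL q(y)\le4\omega''-\omega'\ip{\nabla U(x)-\nabla U(y)}{e}\le4\omega''-r\kappa_U(r)\omega'.
\]
By \eqref{eq:chi}, $\cL w_t(x)-\cL w_t(y)\le4\omega''-r\kappa_U(r)\omega'+2\eps K$. Subtracting this from the inequality for $\partial_tw$ gives \eqref{eq:c} as soon as $2\eps K\le\delta$.
\end{proof}

The first barrier will be Eberle's function \cite{Eb}. We include his computation.

\begin{lemma}\label{lem:f}
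For $\kappa\in\mathsf K$ there is a $C^1$ function $f$ on $[0,\infty)$ with $f(0)=0$ and $C_\kappa\le f'\le1$, such that $f'$ has a right derivative $f''$ on $(0,\infty)$ and
\[
4f''(r)-r\kappa(r)f'(r)\le-\lambda_\kappa f(r)\qquad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
Let $g(r)=1-\frac{\lambda_\kappa}4\int_0^{\min\{r,R_1\}}\Phi/\phi$ and $f(r)=\int_0^r\phi g$. As $\frac12\le g\le1$, we have $C_\kappa\le f'\le1$ and $f\le\Phi$. For $r<R_1$ we have $4f''=-r\kappa^-f'-\lambda_\kappa\Phi$, which gives the inequality.

For $r\ge R_1$ we have $f'=C_\kappa$ and $f''=0$. The function $\Phi$ is affine and non-negative on $[R_0,R_1]$, so \eqref{eq:eberle} gives $1/\lambda_\kappa\ge(R_1-R_0)\Phi(R_1)/(8C_\kappa)$. By the concavity of $\Phi$ and \eqref{eq:R1},
\[
\lambda_\kappa f(r)\le\lambda_\kappa\Phi(R_1)\frac r{R_1}\le\frac{8C_\kappa r}{R_1(R_1-R_0)}\le r\kappa(r)f'(r).\qedhere
\]
\end{proof}

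\section{Bounds on the gradient and the Hessian}\label{sec:hess}

Throughout this section \eqref{eq:H} holds. We let $(\ell,\lambda)$ be either the pair $(L/C_\kappa,\lambda_\kappa)$ or, if $\alpha>0$, the pair $(L,\alpha)$. We write $\ell_t=\ell e^{-\lambda t}$. By Lemma~\ref{lem:approx}, the next two results need only be proved for regular data.

\begin{proposition}\label{prop:grad}
For every $t>0$, the function $V_t$ is $\ell_t$-Lipschitz.
\end{proposition}

\begin{proof}
Take $\omega_t(r)=\ell_tf(r)$, with $f$ from Lemma~\ref{lem:f} for the first pair and $f(r)=r$ for the second. In both cases
\[
\omega_0(r)\ge Lr,\qquad 0\le\omega'\le\ell_t,\qquad \partial_t\omega-4\omega''+r\kappa_U(r)\omega'\ge0.
\]
It suffices to show that $\omega_t$ is a modulus of continuity of $V_t$ for all $t$. If not, Lemma~\ref{lem:mp} applies to $v=V$, with $F=-|\nabla V|^2$ and $\xi=\pm1$. Then \eqref{eq:c} and \eqref{eq:b} give
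\[
\delta\le\big|\,|\nabla V_t(x)|^2-|\nabla V_t(y)|^2\big|\le4\eps(\ell+\eps),
\]
which is false for small $\eps$.
\end{proof}

The second barrier is a parabola that rises to the trivial bound $2\ell_t$ and then stays there.

\begin{theorem}\label{thm:hess}
Let $\beta=(\lambda-\alpha)^+$, and let $b>0$ satisfy
\begin{equation}\label{eq:bcond}
b^2\ge3\beta+M(4/b).
\end{equation}
For every $t>0$, the field $\nabla V_t$ is Lipschitz with constant $\ell_ta_t$, where $a_t=b+4\ell_t+1/\sqrt{2t}$.
\end{theorem}

\begin{proof}
Define the barrier
\[
\omega_t(r)=\ell_t\,\psi(a_tr),\qquad
\psi(z)=\begin{cases}z-z^2/8,&0\le z\le4,\\ 2,&z\ge4,\end{cases}
\]
extended to $t=0$ by $\omega_0(r)=2\ell\,\mathbf 1_{\{r>0\}}$. Fix $\eta>0$ and let $v_t=\nabla V_{t+\eta}$, which is smooth up to $t=0$. Proposition~\ref{prop:grad} gives $|v_t|\le\ell_t$, so $\omega_0$ is a modulus of continuity of $v_0$. We claim that $\omega_t$ is one of $v_t$ for all $t$. Since $\psi(z)\le z$, the theorem then follows by letting $\eta\to0$.

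Suppose the claim fails, and take $t,x,y$ from Lemma~\ref{lem:mp}. By \eqref{eq:a} we have $\omega<D\le2\ell_t$. Hence $z=a_tr<4$, and in particular $r<4/b$. On this range
\[
-4\omega''=\ell_ta_t^2,\qquad 0\le\omega'\le\ell_ta_t,\qquad 0\le r\omega'=\ell_tz(1-z/4)\le\ell_t.
\]
We have $\partial_t\omega=-\lambda\omega+(\dot a_t/a_t)\,r\omega'$ and $\dot a_t/a_t\ge-\lambda-\frac1{2t}$. Since also $\kappa_U\ge\alpha$, the left-hand side of \eqref{eq:c} is at least
\begin{equation}\label{eq:lhs}
\delta-\lambda D+\ell_t\Big(a_t^2-\beta-\frac1{2t}\Big).
\end{equation}
By \eqref{eq:HJ}, $\ip\xi F=-\ip{\xi}{\nabla^2U\,v}-2\ip{v}{\nabla w}$. Write
\[
\nabla^2U(x)v_t(x)-\nabla^2U(y)v_t(y)=D\,\nabla^2U(x)\xi+\big(\nabla^2U(x)-\nabla^2U(y)\big)v_t(y).
\]
By \eqref{eq:H} and \eqref{eq:b}, the right-hand side of \eqref{eq:c} is therefore at most
\begin{equation}\label{eq:rhs}
-\alpha D+M(4/b)\,\ell_t+4\ell_t(\ell_ta_t+\eps).
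\end{equation}
Comparing \eqref{eq:lhs} with \eqref{eq:rhs} and using $(\lambda-\alpha)D\le2\beta\ell_t$, we obtain
\[
\delta+\ell_t\Big(a_t(a_t-4\ell_t)-\frac1{2t}-3\beta-M(4/b)\Big)\le4\ell\eps.
\]
Now $a_t(a_t-4\ell_t)\ge(b+1/\sqrt{2t})^2\ge b^2+\frac1{2t}$, so the bracket is non-negative by \eqref{eq:bcond}. Thus $\delta\le4\ell\eps$, which is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:grad}, Theorem~\ref{thm:hess} and Lemma~\ref{lem:flow}, the maps $S$ and $T$ are $e^\Lambda$-Lipschitz with
\begin{equation}\label{eq:Lambda}
\Lambda=\int_0^\infty\ell_ta_t\dd t=\frac\ell\lambda\Big(2\ell+b+\sqrt{\pi\lambda/2}\Big),
\end{equation}
for any $b$ satisfying \eqref{eq:bcond}.

(i) Here $M=2\Cb$ and $\alpha\ge-\Cb$, so $b=\sqrt{5(\lambda+\Cb)}$ is admissible. Since $\sqrt5+\sqrt{\pi/2}<4$, we get $\Lambda\le\Lambda_1$.

(ii) Here $M(4/b)=4\Cc/b$. Every $b>\sqrt{3\beta}+(4\Cc)^{1/3}$ is admissible, because then $b^2\ge3\beta+(4\Cc)^{2/3}\ge3\beta+4\Cc/b$. Let $b$ decrease to this threshold. With the first pair $(\ell,\lambda)$ we get $\Lambda_2$, since $\beta\le\lambda+\alpha^-$ and $\sqrt3+\sqrt{\pi/2}<3$. If $\alpha>0$, the pair $(L,\alpha)$ has $\beta=0$ and gives $\Lambda_3$.

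The inequalities $\Lambda_i\le E_i$ are proved in Lemma~\ref{lem:compare}.
\end{proof}

\begin{remark}
Condition \eqref{eq:bcond} holds for all large $b$, whatever the finite non-decreasing function $M$ is. So \eqref{eq:Lambda} gives a dimension-free bound under {\bf A1} as soon as $\nabla^2U$ is bounded below and has uniformly bounded oscillation on unit balls. This contains both {\bf A2} and {\bf A2$'$}.
\end{remark}

\appendix
\section{Comparison of the constants}

\begin{lemma}\label{lem:compare}
In the setting and notation of Theorem~\ref{thm:main}, $\Lambda_i\le E_i$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Clearly $\bar\kappa\in\mathsf K$. Let $R$ be its radius $R_1$. In \eqref{eq:eberle} the function $\phi$ is non-increasing, so $\Phi(r)/\phi(r)\ge r$ and $1/\bar\lambda\ge R^2/4$. From $C_\kappa=\frac12\exp(-\frac14\int_0^\infty s\kappa(s)^-\dd s)$ we get $\bar C\le C\le\frac12$. Insert these bounds in the $E_i$, bound $e^{\lambda/(2\bar\lambda)}$ below by $1$, and drop the last term of $E_3$. Since $\sqrt\pi<2$ and $\sqrt{2/\pi}>\frac34$, this gives
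\begin{equation}\label{eq:E}
\begin{gathered}
E_1\ge\frac\ell\lambda\Big(\frac32\Cb R+\frac34\lambda R\Big),\qquad
E_2\ge\frac\ell\lambda\Big(\frac12\Cc R^2+\frac34(|\alpha|+\lambda)R\Big),\\
E_3\ge\frac L\alpha\Big(\frac14\Cc R^2+\frac34\alpha R\Big).
\end{gathered}
\end{equation}
Next, \eqref{eq:R1} gives $\bar\kappa(R)\ge8/R^2$, so
\begin{equation}\label{eq:key}
4\ell+\frac8R\le R\kappa_U(R)\le
\begin{cases}\Cb R&\text{under {\bf A2}},\\ \alpha R+\frac14\Cc R^2&\text{under {\bf A2$'$}}.\end{cases}
\end{equation}
For the last bound, average $\ip{u}{\nabla^2U\,u}$ over the segment of length $R$ with direction $u$ and midpoint $x$, where $(x,u)$ nearly attains the infimum $\alpha$.

The rest is the arithmetic--geometric mean inequality. Applied to $\frac38\Cc R^2$, $\frac{27}{8R}$, $\frac{27}{8R}$, it gives $(4\Cc)^{1/3}\le\frac18\Cc R^2+\frac9{4R}$. It also gives, for $s\ge0$,
\[
4\sqrt s\le\frac8R+\frac{sR}2,\qquad 3\sqrt s\le\frac3R+\frac{3sR}4,\qquad \sqrt{\pi s/2}\le\frac7{4R}+\frac{sR}4.
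\]
We combine these with \eqref{eq:key}, multiplied by $1$, $\frac34$ and $\frac12$ respectively. The brackets in $\Lambda_1$, $\Lambda_2$ and $\Lambda_3$ are then at most
\begin{align*}
2\ell+\frac8R+\frac12(\lambda+\Cb)R&\le\frac32\Cb R+\frac12\lambda R,\\
2\ell+\frac{21}{4R}+\frac34(\lambda+\alpha^-)R+\frac18\Cc R^2&\le\frac5{16}\Cc R^2+\frac34(\alpha^++\lambda)R,\\
2L+\frac4R+\frac14\alpha R+\frac18\Cc R^2&\le\frac14\Cc R^2+\frac34\alpha R.
\end{align*}
Comparing with \eqref{eq:E} finishes the proof.
\end{proof}

The case $i=3$ uses only $\ell\ge L$. It therefore remains valid if, for $\alpha>0$, one defines $\bar\kappa$ with $C$ replaced by $1$, as is done in the discussion following the theorem in \cite{CE}.

\end{document}
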